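# Noise recovery without invertibility for martingale-driven continuous-time moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider continuous-time moving average (CMA) processes with an arbitrary causal square-integrable kernel, driven by a finite-variance martingale with weakly mixing stationary increments. We prove that the law of the process determines the kernel and the driving noise, up to sign and delay, if and only if the noise is not Brownian motion. Invertibility, independent increments and moments beyond the second are not needed. The statement fails if finite variance is replaced by a moment of lower order, or weak mixing by ergodicity. In the second part we construct consistent estimators of the kernel and of the noise from one path sampled at high frequency.

*Keywords:* all-pass filter, CARMA process, high-frequency data, identifiability, noise recovery, stochastic volatility.

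## 1 Introduction

High-frequency records in turbulence and finance are often modelled as the response of a linear system to a noise of fluctuating intensity. This leads to the CMA process

$$Y_t=\int_{-\infty}^{\infty}g(t-s)\,dX_s,\qquad t\in\mathbb R. \tag{1.1}$$

A rational transfer function and a Lévy process $X$ give the CARMA processes. Intermittency and volatility clustering call for dependent increments. One then takes for $X$ a time-changed Lévy process, a COGARCH process (Klüppelberg et al., 2004), or an integral $\int\sigma\,dL$ with stochastic volatility $\sigma$ (Barndorff-Nielsen and Schmiegel, 2009; Barndorff-Nielsen et al., 2013). What these drivers have in common is the martingale property. To fit or test any of these models, one has to separate $g$ from $X$.

For a known kernel, the noise can be obtained by inverting the filter (Brockwell and Schlemm, 2013; Sauri, 2015). For an unknown kernel, Brockwell et al. (2013) and Ferrazzano and Fuchs (2013) use the Wold representation of the sampled process. The latter show that the rescaled Wold innovations of a CARMA process recover the driving Lévy process exactly when the model is invertible. They also point out that the method applies to noise with dependent increments. Invertibility, however, is an assumption on the phase of the transfer function, and autocovariances contain no information on the phase.

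In discrete time, the phase is identified if the noise is *independent* and non-Gaussian (Lii and Rosenblatt, 1982; Findley, 1986; Cheng, 1992). Velasco (2020) needs independence only up to moments of order three or four. Both hypotheses exclude volatility clustering. Velasco (2022) uses the martingale difference property to estimate parametric ARMA models. To our knowledge, it has not been determined which martingales identify the general model (1.1).

In this paper we answer that question: **Brownian motion is the only obstruction to noise recovery.** If $X$ is any other finite-variance martingale with weakly mixing stationary increments, the representation (1.1) with a causal kernel is unique up to sign and delay. The dependence between volatility and noise is arbitrary, and no regularity of $g$ is assumed. For martingales without predictable jumps, causality can be dropped as well. The result appears to be new even when $X$ is a Lévy process, since the competing noise may be any martingale.

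The proof computes the product of two linear functionals of the noise by Itô's formula in two different filtrations. If two different representations exist, this forces conditional expectations of the quadratic variation to be periodic, which eliminates stochastic volatility. The same identity then shows that the jumps have a finite fourth moment, and finally that there are none.

The paper is organised as follows. Section 2 introduces the class of noises and recalls some facts on all-pass filters. Section 3 contains the identification theorem, a consequence for prediction, and examples showing that the hypotheses are sharp. Section 4 treats estimation from high-frequency data. The proof of Theorem 3.1 and the auxiliary results are in the appendix.

## 2 Preliminaries

### 2.1 Martingale noise

Let $H$ be the real space $L^2(\mathbb R)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $H_+$ and $H_-$ be the subspaces of functions supported on $(0,\infty)$ and $(-\infty,0)$, and let $\phi^\pm$ be the projections of $\phi$ onto them. We write

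$$\phi_r=\phi(\cdot-r),\qquad \check\phi=\phi(-\,\cdot),\qquad \hat\phi(\omega)=\int\phi(s)e^{\mathrm i\omega s}ds .$$

A kernel is *causal* if it lies in $H_+$.

A *noise* is a càdlàg process $X=\{X_t\}_{t\in\mathbb R}$ with $X_0=0$, stationary increments and $EX_1^2=1$ that satisfies the following assumption. Here $\mathcal F^X_t$ is the usual augmentation of the $\sigma$-field generated by the increments up to time $t$.

**Assumption 1.**

(i) $E[X_t-X_s\mid\mathcal F_s^X]=0$ for $s<t$.

(ii) For every $\tau>0$, the shift by $\tau$ is ergodic for the increments of $X$.

Condition (ii) is weak mixing, and it holds whenever the increments are mixing. A noise is *quasi-left-continuous* if its predictable quadratic variation $\langle X\rangle$ is continuous.

The map $\phi\mapsto X(\phi):=\int\phi\,dX$ is an isometry from $H$ into $L^2(P)$. We put $X_t(\phi)=X(\phi\mathbf 1_{(-\infty,t]})$ and $[X](\psi)=\int\psi\,d[X]$, so that $E|[X](\psi)|\le\|\psi\|_1$. We work on the path space of $X$, with the shifts $\theta_r$ for which $X(\phi)\circ\theta_r=X(\phi_r)$.

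Integration by parts gives

$$I^X(\phi,\psi):=X(\phi)X(\psi)-[X](\phi\psi)=\int\big(\phi(t)X_{t-}(\psi)+\psi(t)X_{t-}(\phi)\big)\,dX_t. \tag{2.1}$$

This is the terminal value of a uniformly integrable martingale. Its conditional mean given $\mathcal F_0^X$ is zero if $\phi$ or $\psi$ lies in $H_+$. If $\langle X\rangle_t=t$, the Itô isometry yields

$$E\big[I^X(\phi,\psi)I^X(\phi',\psi')\big]=\langle\phi,\phi'\rangle\langle\psi,\psi'\rangle+\langle\phi,\psi'\rangle\langle\psi,\phi'\rangle. \tag{2.2}$$

Finally, let $e=\Delta^{-1/2}\mathbf 1_{(0,\Delta]}$. Realised variances converge in $L^1$ to the quadratic variation. Averaging over the position of the grid, we get for $\psi\in L^1(\mathbb R)$

$$\int\psi(r)X(e_r)^2dr\longrightarrow[X](\psi)\quad\text{in }L^1\text{ as }\Delta\downarrow0. \tag{2.3}$$

### 2.2 All-pass filters

An *all-pass filter* is a unitary operator $U$ on $H$ that commutes with translations. Equivalently, $U\phi=\mathsf u*\phi$ for a real tempered distribution $\mathsf u$ with $|\hat{\mathsf u}|=1$ a.e. The adjoint $U^*$ has kernel $\check{\mathsf u}$. We call $U$ *trivial* if $U\phi=\pm\phi_a$ for some $a\in\mathbb R$. We call it *causal* if $UH_+\subset H_+$, that is, if $\operatorname{supp}\mathsf u\subset[0,\infty)$. We need three classical facts.

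* **(F1)** If $\hat f\ne0$ a.e., the translates of $f\in H$ span $H$. Every non-zero causal $f$ has this property.
* **(F2)** A non-zero closed subspace of $H_-$ that is invariant under left translations equals $VH_-$ for an all-pass filter $V$ (Lax, 1959). The filter is unique up to a constant factor, so it can be taken real.
* **(F3)** If $\mathsf u$ has compact support, then $U$ is trivial. This follows from $\mathsf u*\check{\mathsf u}=\delta_0$ and the theorem of supports (Hörmander, 1990, Theorem 4.3.3).

For a noise $X$, put $X^U(\phi)=X(U\phi)$. This defines a process $X^U$ with stationary orthogonal increments that generates the same $\sigma$-field as $X$. If it is a martingale in its own filtration, its càdlàg version is again a noise. It is a Brownian motion if and only if $X$ is one.

## 3 Noise recovery

Let $Y$ be given by (1.1) with $\hat g\ne0$ a.e. Suppose that a second pair $(\tilde g,\tilde X)$ produces a process $\tilde Y$ with the same law. Comparing spectral densities, we find that the Fourier transforms of $g$ and $\tilde g$ have the same modulus. Hence an all-pass filter $U$ maps $\tilde g(-\,\cdot)$ to $g(-\,\cdot)$, and

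$$Y_t=X^U\big(\tilde g(t-\cdot)\big),\qquad t\in\mathbb R. \tag{3.1}$$

By (F1), $X^U(\phi)$ and $\tilde X(\phi)$ are limits of the same linear combinations of values of $Y$ and of $\tilde Y$. So $X^U$ has the law of $\tilde X$, and in particular it is a martingale. Our main theorem says that this almost never happens. It is proved in the appendix.

**Theorem 3.1.** *Let $X$ be a noise that is not Brownian motion, and let $U$ be an all-pass filter such that $X^U$ is a martingale. Suppose that*

*(a) $H_-\cap UH_-\neq\{0\}$, or*

*(b) $X$ and $X^U$ are quasi-left-continuous.*

*Then $U$ is trivial.*

**Theorem 3.2.** *Let $X,\tilde X$ be noises and let $g,\tilde g\in H$ with $\hat g\neq0$ a.e. Suppose that both kernels are causal, or that both noises are quasi-left-continuous. If $X$ is not Brownian motion and $Y\overset d=\tilde Y$, then there are $a\in\mathbb R$ and $\epsilon\in\{-1,1\}$ such that*

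$$\tilde g=\epsilon\,g(\cdot-a),\qquad \{\tilde X_t\}_{t\in\mathbb R}\overset d=\{\epsilon(X_{t+a}-X_a)\}_{t\in\mathbb R}.$$

*If $Y=\tilde Y$ almost surely, the second identity also holds almost surely. If $X$ is Brownian motion, then all the kernels $Ug$, with $U$ an all-pass filter, give the same law.*

*Proof.* Take $U$ as in (3.1). If both kernels are causal, then $\check g\in H_-\cap UH_-$, so (a) holds. Otherwise (b) holds. Theorem 3.1 gives $U\phi=\epsilon\phi_a$, which is the assertion. The last statement holds because a centred Gaussian process is determined by its spectral density. ∎

Call a causal kernel *invertible up to a delay* if the functions $g(s-\cdot)$, $s\le0$, span $L^2(-\infty,-a)$ for some $a\ge0$. The next result shows that this property can be read off the law of $Y$. For discrete time and independent noise, results of this type are due to Rosenblatt (2000) and Chen et al. (2017).

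**Corollary 3.3.** *Let $g\ne0$ be causal and let $X$ be a noise that is not Brownian motion. The best predictor $E[Y_t\mid Y_s,\,s\le0]$ is linear for all $t>0$ if and only if $g$ is invertible up to a delay.*

*Proof.* By (F2), the closed span of $\{g(s-\cdot):s\le0\}$ is $VH_-$ for an all-pass filter $V$. The processes $Y$ and $X^V$ have the same past. By (F1), the linear prediction errors span $\{X^V(\phi):\phi\in H_+\}$. So all best predictors are linear if and only if $X^V$ is a martingale. By Theorem 3.1(a), this holds if and only if $V$ is trivial. ∎

**Remark 3.4.**

(i) The process $X^V$ in this proof is the continuous-time Wold noise. Unless it is a signed shift of $X$, or $X$ is Brownian motion, it is not a martingale in its own filtration.

(ii) Theorem 3.2 is consistent with the necessity of invertibility in Ferrazzano and Fuchs (2013). Their estimator is a linear function of the past. The recovery obtained here uses the full law of $Y$ to find $g$, and then past and future observations to find $X$.

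(iii) For $X=\int\sigma\,dW$ with $W$ a Brownian motion and $\sigma$ stationary, the noise is non-Brownian as soon as $\sigma^2$ is not constant. So any intermittency identifies the phase. This is a dynamic counterpart of identification through heteroskedasticity in static systems (Rigobon, 2003).

Two examples show that the hypotheses on the noise are sharp.

**Example 3.5 (ergodicity is not enough).** Let $X_t=\int_0^t\sigma(s+S)\,dW_s$. Here $\sigma$ is deterministic and 1-periodic, $\sigma^2$ is non-constant with mean one, and $S$ is uniform on $[0,1]$ and independent of the Brownian motion $W$. This is a non-Brownian martingale with stationary ergodic increments. For $0<\rho<1$, put $U\phi=\sum_{n\ge0}u_n\phi(\cdot-n)$, where $\sum_n u_nz^n=(z-\rho)/(1-\rho z)$. Then $U$ is a non-trivial causal all-pass filter that commutes with multiplication by $\sigma(\cdot+S)$. Conditioning on $S$ shows that $X^U\overset d=X$.

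**Example 3.6 (finite variance is needed).** Let $L$ be a symmetric $\alpha$-stable Lévy process with $1<\alpha<2$, and put $\beta=\alpha-1$. The process $R_t=\int_t^\infty e^{t-s}dL_s$ is stationary, mixing and Markov. The variable $R_t$ is the sum of $e^{-s}R_{t+s}$ and an independent symmetric stable variable, which gives

$$E[R_{t+s}\mid R_t]=e^{-\beta s}R_t .$$

This effect is known for non-causal autoregressions (Gouriéroux and Zakoïan, 2017). It follows that $X_t=R_t-R_0+\beta\int_0^tR_s\,ds$ is a martingale, with finite moments of all orders below $\alpha$.

Since $dL=R\,dt-dR$ and $R_t=\int_{-\infty}^te^{\beta(s-t)}dX_s$, the Ornstein–Uhlenbeck process

$$\int_{-\infty}^te^{s-t}dL_s=2\int_{-\infty}^te^{s-t}R_s\,ds-R_t$$

is also a causal CARMA(2,1) process driven by $X$. Its transfer function in that representation is $(1-z)/((z+1)(z+\beta))$. Thus no moment of order $p<2$ suffices in Theorem 3.2.

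## 4 Estimation from high-frequency data

We observe $Y_\Delta,\dots,Y_{n\Delta}$, where $\Delta=\Delta_n\to0$ and $n\Delta\to\infty$. Let $\mathcal G\subset H$ be a compact set of non-zero causal kernels, no two of which differ only by sign and delay. One example is the nonparametric class of causal kernels that are absolutely continuous on $(0,\infty)$ and satisfy

$$f(0+)\ge 1/C,\qquad \int_0^\infty\big(f'(t)^2+(1+t)f(t)^2\big)dt\le C .$$

Another is a compact family of normalised CARMA kernels, of several orders and with moving average roots on either side of the imaginary axis.

As in Velasco (2022), we express the martingale property through characteristic functions. We use inequalities rather than equations, so that no candidate kernel has to be inverted.

A *stencil* is a finite list $c=(c_j,t_j)_j$ of rational numbers. Put $f^c=\sum_jc_jf(t_j-\cdot)$ and $Y(c)=\sum_jc_jY_{t_j}=X(g^c)$. By (F1), the functions $f^c$ are dense in $H$ for each $f\in\mathcal G$. Assumption 1(i) gives $E[X(\phi^+)e^{\mathrm iX(\chi^-)}]=0$, and therefore

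$$\big|E[X(\phi)e^{\mathrm iX(\chi)}]\big|\le B(\phi,\chi):=\|\phi^-\|+\|\phi\|\,\|\chi^+\|,\qquad\phi,\chi\in H. \tag{4.1}$$

Let $Y_k(c)=\sum_jc_jY_{(k+\lfloor t_j/\Delta\rfloor)\Delta}$, with unobserved values replaced by zero. For a vector $x$, write $\|x\|_n^2=n^{-1}\sum_{k=1}^nx_k^2$. Define

$$R_n(c,d)=\frac1n\sum_{k=1}^nY_k(c)e^{\mathrm iY_k(d)} .$$

Enumerate all pairs of stencils as $(c_l,d_l)$, $l\ge1$. The kernel estimator $g^{(n)}$ is a measurable minimiser over $\mathcal G$ of

$$D_n(f)=\sum_{l\ge1}2^{-l}\min\Big\{1,\ \big|\|Y_\cdot(c_l)\|_n^2-\|f^{c_l}\|^2\big|+\max\big(0,\,|R_n(c_l,d_l)|-B(f^{c_l},f^{d_l})\big)\Big\}.$$

To estimate the increments of $X$ over a fixed length $t>0$, let $c^{(j)}$ be the first stencil in the enumeration with $\|(g^{(n)})^c-\mathbf 1_{(0,t]}\|<2^{-j}$. We select $j$ by a rule in the style of Lepski (1990). Let $j_n$ be the largest $j\le n$ such that

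$$\|Y_\cdot(c^{(l+1)})-Y_\cdot(c^{(l)})\|_n\le2^{2-l}\quad\text{for all }1\le l<j .$$

**Theorem 4.1.** *Let $g\in\mathcal G$ and let $X$ be a noise that is not Brownian motion. Then, in probability,*

$$\|g^{(n)}-g\|\to0\qquad\text{and}\qquad\frac1n\sum_{k=1}^n\Big(Y_k(c^{(j_n)})-(X_{k\Delta+t}-X_{k\Delta})\Big)^2\to0 .$$

*Proof.* Write $x_k=X_{k\Delta+t}-X_{k\Delta}$. For fixed stencils we have, in probability,

$$\|Y_\cdot(c)\|_n\to\|g^c\|,\qquad R_n(c,d)\to E[Y(c)e^{\mathrm iY(d)}],\qquad\|Y_\cdot(c)-x\|_n\to\|g^c-\mathbf 1_{(0,t]}\|. \tag{4.2}$$

Indeed, the fraction of summands that involve unobserved values is $O(1/(n\Delta))$. By $L^2$-continuity, each empirical average differs by $o(1)$ in $L^1$ from the corresponding time average over $[0,n\Delta]$. The ergodic theorem applies to the latter.

Hence $D_n$ converges in probability, uniformly on $\mathcal G$, to a continuous function $D$. By (4.1), $D(g)=0$.

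Suppose that $D(f)=0$ for some $f\in\mathcal G$. Then $\|f^c\|=\|g^c\|$ for all $c$, so $|\hat f|=|\hat g|$. Thus $Y(c)=X^U(f^c)$, where $U$ is the all-pass filter with $U\check f=\check g$. By density, $X^U$ satisfies (4.1) for all $\phi,\chi\in H$. Taking $\phi\in H_+$ and $\chi\in H_-$ shows that $X^U$ is a martingale. Theorem 3.1(a) and the choice of $\mathcal G$ give $f=g$. So $g$ is the only zero of $D$, and the first claim follows by compactness.

Now fix $j$. With probability tending to one, $c^{(1)},\dots,c^{(j)}$ lie in a fixed finite set, because the inequalities defining them are strict and $g^{(n)}\to g$. By (4.2), with probability tending to one,

$$\|Y_\cdot(c^{(l)})-x\|_n\le2^{1-l}\quad\text{for all }l\le j .$$

On this event $j_n\ge j$, and

$$\|Y_\cdot(c^{(j_n)})-x\|_n\le2^{1-j}+\sum_{l\ge j}2^{2-l}=10\cdot2^{-j}.$$

Since $j$ is arbitrary, the second claim follows. ∎

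The estimators need no model for the noise and no further relation between $n$ and $\Delta$. We make no claim about rates of convergence, which would require quantitative mixing assumptions.

## Appendix A: Proof of Theorem 3.1 and auxiliary results

Two observations are used repeatedly. First, let $Z$ and $X=Z^U$ be noises. The product $X(\phi)Z(\psi)$ equals both $X(\phi)X(U^*\psi)$ and $Z(U\phi)Z(\psi)$. Hence

$$I^X(\phi,U^*\psi)+[X](\phi\,U^*\psi)=I^Z(U\phi,\psi)+[Z](\psi\,U\phi). \tag{A.1}$$

Second, for a bounded random variable $F$, define $v^Z_F\in L^\infty(\mathbb R)$ by $E[F\,[Z](\psi)]=\int v_F^Z\psi$. Then

$$v_F^Z\text{ periodic on }(0,\infty)\quad\Longrightarrow\quad v_F^Z=EF\text{ on }(0,\infty). \tag{A.2}$$

Indeed, let $b>0$ be a period and $\psi\in L^1(0,\infty)$. By Assumption 1(ii),

$$\int v_F^Z\psi=E\Big[F\,\frac1n\sum_{i=0}^{n-1}[Z](\psi_{ib})\Big]\longrightarrow EF\int\psi .$$

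**Proof of Theorem 3.1.** Write $\tilde X=X^U$ and $\mathcal A=\mathcal F_0^X\cap\mathcal F_0^{\tilde X}$.

*Case (a).* By (F2), $H_-\cap UH_-=VH_-$ for an all-pass filter $V$. Taking orthogonal complements, $VH_+$ is the closure of $H_++UH_+$. Put $Z=X^V$.

For $\phi\in H_-$, the variable $Z(\phi)$ is $\mathcal A$-measurable. Moreover, $E[X(\phi)\mid\mathcal A]=0$ for $\phi\in H_+$ and for $\phi\in UH_+$, hence for $\phi\in VH_+$. Therefore $Z$ is a noise.

The filters $V^*$ and $V^*U$ are causal, and they transform $Z$ into the martingales $X$ and $\tilde X$. As $Z$ is not Brownian motion, Proposition A.1 shows that both filters are trivial. Hence so is $U$.

*Case (b).* Let $F$ be bounded and $\mathcal A$-measurable. Apply (A.1) to the pair $X,\tilde X$ with $\phi,\psi\in C_c^\infty(0,\infty)$, multiply by $F$ and take expectations. Both $I$-terms vanish, so Lemma A.2 gives

$$v_F^X(t+b)=v_F^{\tilde X}(t)\quad\text{for }b\in\operatorname{supp}\mathsf u\text{ and a.e. }t>\max(0,-b). \tag{A.3}$$

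We first show that $[\tilde X]$ is a time shift of $[X]$. Let $\psi^0(t)=e^{-|t|}$, $\xi=[X](\psi^0)$ and $\tilde\xi=[\tilde X](\psi^0)$. By Lemma A.4, with the probability densities $m_\Delta=(Ue)^2$,

$$\bar\xi_\Delta:=\int\xi\circ\theta_t\;m_\Delta(t)\,dt\longrightarrow\tilde\xi\quad\text{in }L^1 .$$

Let $\Psi(x)=\sqrt{1+x^2}$. Jensen's inequality gives $E\Psi(\tilde\xi)\le E\Psi(\xi)$. Exchanging the roles of $X$ and $\tilde X$ gives equality. Consequently,

$$\int E\big[\Psi(\xi\circ\theta_t)-\Psi(\bar\xi_\Delta)-\Psi'(\bar\xi_\Delta)(\xi\circ\theta_t-\bar\xi_\Delta)\big]m_\Delta(t)\,dt=E\Psi(\xi)-E\Psi(\bar\xi_\Delta)\to0 .$$

Strict convexity and uniform integrability now yield $\int E|\xi\circ\theta_t-\tilde\xi|\,m_\Delta(t)\,dt\to0$. So there are times $t_n$ with $\xi\circ\theta_{t_n}\to\tilde\xi$ in $L^1$. The translates of $\psi^0$ span $L^1(\mathbb R)$ by Wiener's theorem, and therefore

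$$[X](\psi)\circ\theta_{t_n}\to[\tilde X](\psi)\quad\text{in }L^1,\text{ for all }\psi\in L^1(\mathbb R). \tag{A.4}$$

If $(t_n)$ has a bounded subsequence, the claim follows by continuity of the shift.

Otherwise, (A.4) shows that $[X](\psi)\circ\theta_{t_n-t_l}\to[X](\psi)$ along pairs with $t_n-t_l\to-\infty$. For compactly supported $\psi$, these shifted variables are eventually $\mathcal F_0^X$-measurable. Hence the whole process $[X]$ is $\mathcal F_0^X$-measurable, and by (A.4) so is $[\tilde X]$. By symmetry, both are $\mathcal A$-measurable. Now (A.3) and stationarity give $[\tilde X](\psi)=[X](\psi_b)$ for any $b\in\operatorname{supp}\mathsf u$, and the claim follows again.

After composing $U$ with a translation, we may assume that $[\tilde X]=[X]$. Suppose that $U$ is not trivial. Then $\operatorname{supp}\mathsf u$ contains some $b\ne0$. By (A.3) and (A.2), $v_F^X=v_F^{\tilde X}=EF$ on $(0,\infty)$. Using (2.1) for $X$ and for $\tilde X$, we obtain

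$$E[X(\phi)X(\chi)\mid\mathcal A]=\langle\phi,\chi\rangle\qquad\text{for }\phi\in H_+\cup UH_+,\ \chi\in H .$$

By case (a), $H_-\cap UH_-=\{0\}$. So $H_+\cup UH_+$ spans $H$, and the identity holds for all $\phi\in H$. By (2.3), $E[[X](\psi)\mid\mathcal A]=\int\psi$ for all $\psi$. But $[X](\psi)$ is $\mathcal A$-measurable when $\psi$ is supported in $(-\infty,0)$. Thus $[X]_t=t$, and $X$ is Brownian motion by Lévy's theorem. This is a contradiction. ∎

The main work lies in the next proposition.

**Proposition A.1.** *Let $Z$ be a noise and let $J$ be a non-trivial causal all-pass filter. If $X=Z^J$ is a martingale, then $Z$ is Brownian motion.*

*Proof.* Let $\mathsf j$ be the kernel of $J$. After a translation, we may assume that $0\in\operatorname{supp}\mathsf j\subset[0,\infty)$. By (F3), this support is unbounded. Write $\mathcal C_t=\mathcal F_t^Z$ and $\mathcal F_t=\mathcal F_t^X$. Since $J^*H_-\subset H_-$, we have $\mathcal C_t\subset\mathcal F_t$. We denote jumps by $\delta Z_t=Z_t-Z_{t-}$.

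We record one consequence of (A.1). Let $F$ be $\mathcal F_0$-measurable. Assume that $F$ is bounded, or that $F$ and the terms of (A.1) are square integrable. Suppose that

$$E[F\,I^Z(J\phi,\psi)]=0\quad\text{for all }\phi,\psi\in C_c^\infty(0,\infty). \tag{A.5}$$

Since also $E[F\,I^X(\phi,J^*\psi)]=0$, we get $E[F[Z](\psi J\phi)]=E[F[X](\phi J^*\psi)]$. Apply Lemma A.2 with $b=0$ and with some positive $b\in\operatorname{supp}\mathsf j$. It shows that **(A.5) implies that $v_F^Z$ is periodic on $(0,\infty)$.**

*Step 1: $\langle Z\rangle_t=t$.* Every bounded $\mathcal C_0$-measurable $F$ satisfies (A.5). By (A.2) and stationarity, $M_t:=[Z]_t-t$ is a $(\mathcal C_t)$-martingale. Hence $\langle Z\rangle_t=t$, and (2.2) holds for $Z$.

*Step 2: comparison of the quadratic variations.* The function $m_\Delta=(Je)^2$ is a probability density on $(0,\infty)$. For continuous $\psi$ with compact support,

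$$\int\psi(r)X(e_r)^2dr=[Z](\psi*m_\Delta)+\int\psi(r)I^Z(Je_r,Je_r)\,dr .$$

By (2.2), the last term has variance

$$2\iint\psi(r)\psi(r')\langle e_r,e_{r'}\rangle^2dr\,dr'\le4\Delta\|\psi\|^2 .$$

With (2.3) we obtain

$$[Z](\psi*m_\Delta)\to[X](\psi)\quad\text{in }L^1. \tag{A.6}$$

Let $m$ be a vague limit of $m_\Delta(t)\,dt$ along a subsequence. By Fatou's lemma, almost surely,

$$[X](\psi)\ge\int[Z](\psi_b)\,m(db)\quad\text{for all measurable }\psi\ge0. \tag{A.7}$$

Suppose that $m=0$. For each $t$, the variable $E[M(\psi*m_\Delta)\mid\mathcal C_t]$ has $L^1$-norm at most $2\int_{-\infty}^t|\psi|*m_\Delta$. This tends to zero along the subsequence. By (A.6), $E[[X](\psi)\mid\mathcal C_t]=\int\psi$ for all $t$. Letting $t\to\infty$ gives $[X]_s=s$ for all $s$, so $X$ and $Z$ are Brownian motions. From now on we assume that $m\ne0$.

*Step 3: $\kappa:=E\sum_{0<t\le1}(\delta Z_t)^4$ is finite.* Take $\phi,\psi\in C_c^\infty(-L,L)$ and put

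$$f=J^*\psi,\qquad h=f*\check\phi,\qquad\gamma=h+\check h,\qquad N^T=\int_0^TI^X(\phi_r,f_r)\,dr .$$

Assume that $h(0)=0$. The functions $\phi f$ and $\psi J\phi$ then have compact support and integral zero. So the two quadratic variation terms of (A.1), shifted by $r$ and integrated over $[0,T]$, stay bounded in $L^1$ as $T\to\infty$.

By (2.2), the stationary process $r\mapsto I^Z(J\phi_r,\psi_r)$ has the integrable covariance function

$$\langle\phi,\phi_r\rangle\langle\psi,\psi_r\rangle+\langle J\phi,\psi_r\rangle\langle\psi,J\phi_r\rangle .$$

By Plancherel's theorem and the Cauchy–Schwarz inequality, its integral is at most $2\|h\|^2$. Therefore

$$\limsup_{T\to\infty}T^{-1/2}E|N^T|\le\sqrt2\,\|h\|. \tag{A.8}$$

On the other hand, (2.1) and the stochastic Fubini theorem show that $N^T$ is the terminal value of the uniformly integrable martingale $\int\zeta\,dX$, where

$$\zeta(t)=\int_0^T\big(\phi(t-r)X_{t-}(f_r)+f(t-r)X_{t-}(\phi_r)\big)dr .$$

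Here and below we use the versions provided by Lemma A.3. Since $J$ is causal, $f$ vanishes on $(L,\infty)$, so the integrand is zero unless $|t-r|\le L$. For $L\le t\le T-L$ we may thus integrate over all $r\in\mathbb R$, which gives $\zeta(t)=X_{t-}(\gamma_t)$. By the ergodic theorem, almost surely,

$$\liminf_{T\to\infty}\frac1T\int\zeta^2\,d[X]\ \ge\ E\int_0^1X_{t-}(\gamma_t)^2\,d[X]_t\in[0,\infty].$$

Every uniformly integrable martingale $N$ satisfies $\lambda P([N]_\infty^{1/2}>\lambda)\le3E|N_\infty|$ (Burkholder, 1973, Theorem 3.1, applied along refining partitions). Taking $\lambda$ proportional to $\sqrt T$ and using (A.8), we conclude that

$$E\int_0^1X_{t-}(\gamma_t)^2\,d[X]_t\le18\|h\|^2. \tag{A.9}$$

Now let $\chi\in C_c^\infty(-\infty,0)$. Choose test functions $\psi$ tending to $J\chi$ in the Sobolev space $W^{1,2}$, and let $\phi$ run through an approximate identity. Then $h\to\chi$ in $W^{1,2}$, and in particular $h(0)\to0$.

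Fix a test function $\psi^*$ with $(J^*\psi^*)(0)\ne0$. Subtracting from $\psi$ a multiple of $\psi^*$ that tends to zero, we can arrange that $h(0)=0$ throughout. Then $\gamma\to\chi+\check\chi$ in $W^{1,2}$. By Lemma A.3, $X_{t-}(\gamma_t)\to X(\chi_t)$ in probability, uniformly for $t\in[0,1]$. Fatou's lemma and (A.9) give

$$E\int_0^1X(\chi_t)^2\,d[X]_t\le18\|\chi\|^2. \tag{A.10}$$

As $\operatorname{supp}\mathsf j$ is unbounded, we can choose $\chi$ so that the continuous function $p=J\chi$ is non-zero at some point of $\operatorname{supp}m$. Since $X(\chi_t)=Z(p_t)$, it follows from (A.7), (A.10) and stationarity that

$$\int E\Big[\int_0^1Z(p_{t-b})^2\,d[Z]_t\Big]\,m(db)<\infty .$$

Hence for some $b$, the function $q=p(\cdot+b)\in W^{1,2}$ satisfies $q(0)\ne0$ and $E\int_0^1Z(q_t)^2d[Z]_t<\infty$.

The $(\mathcal C_t)$-optional projection of $t\mapsto Z(q_t)$ is $Z_{t-}(q_t)+q(0)\,\delta Z_t$. By the conditional Jensen inequality, this projection is also square integrable with respect to $d[Z]\,dP$ on $(0,1]$. Its first term is predictable, so Step 1 gives

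$$E\int_0^1Z_{t-}(q_t)^2\,d[Z]_t=\int_0^1EZ_{t-}(q_t)^2\,dt\le\|q\|^2 .$$

Therefore $q(0)^2\kappa=E\int_0^1(q(0)\,\delta Z_t)^2\,d[Z]_t<\infty$.

*Step 4: $\kappa=0$.* The martingale $M$ has finite variation and jumps $(\delta Z_t)^2$. So $E[M(\phi)M(\psi)]=\kappa\langle\phi,\psi\rangle$. By (A.6) and Fatou's lemma, $[X](\psi)\in L^2$ for test functions $\psi$. Thus all terms of (A.1) are square integrable, and we may use (A.5) with $F\in L^2$.

The space $H_+\ominus JH_+$ is not $\{0\}$, since otherwise $J^*$ would be causal and $\operatorname{supp}\mathsf j=\{0\}$. It is invariant under $k\mapsto(k_{-r})^+$ for $r\ge0$. Averaging over $r$ against a suitable test function, we find an element $k$ that is bounded and continuous on $(0,\infty)$, with $k(0+)\ne0$. Because $J^*k\in H_-$, the variable $Z(k)=X(J^*k)$ is $\mathcal F_0$-measurable.

First take $F=GZ(k)$, where $G$ is bounded and $\mathcal C_0$-measurable. For $\phi,\psi\in C_c^\infty(0,\infty)$, Step 1 gives

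$$E[F\,I^Z(J\phi,\psi)]=\int_0^\infty k(t)\,E\big[G\big((J\phi)(t)Z_t(\psi)+\psi(t)Z_t(J\phi)\big)\big]dt=0,$$

so (A.5) holds. Define $s_G$ by $s_G(t)\,dt=E[G\,d[Z,M]_t]$. This function is bounded, because $E\sum_{0<t\le1}|\delta Z_t|^3\le\sqrt\kappa$. On $(0,\infty)$ we have $v_F^Z=k\,s_G$.

This product is periodic and square integrable, so it vanishes. Hence $s_G=0$ on an interval $(0,\varepsilon)$ that does not depend on $G$. By stationarity, $[Z,M]$ is a martingale. Thus stochastic integrals with respect to $Z$ are orthogonal to those with respect to $M$.

Next take

$$F=Z(k)^2=I^Z(k,k)+M(k^2)+\|k\|^2\in L^2 .$$

By this orthogonality and (2.2),

$$E[F\,I^Z(J\phi,\psi)]=2\langle k,J\phi\rangle\langle k,\psi\rangle=0,\qquad v_F^Z=\|k\|^2+\kappa k^2\ \text{ on }(0,\infty).$$

So $\kappa k^2$ is periodic and integrable on $(0,\infty)$, which forces $\kappa=0$. Hence $Z$ is a continuous martingale with $\langle Z\rangle_t=t$, that is, a Brownian motion. ∎

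It remains to prove the three lemmas.

**Lemma A.2.** *Let $U$ be an all-pass filter with kernel $\mathsf u$. Let $v,w$ be distributions on $(0,\infty)$ such that $v(\psi\,U\phi)=w(\phi\,U^*\psi)$ for all $\phi,\psi\in C_c^\infty(0,\infty)$. Then, for every $b\in\operatorname{supp}\mathsf u$,*

$$v(\cdot+b)=w\quad\text{on }(\max(0,-b),\infty).$$

*Proof.* Translating $\phi$ and $\psi$ to the right shows that the hypothesis also holds for $v(\cdot+r)$ and $w(\cdot+r)$, for each $r\ge0$. By mollifying in $r$, we may assume that $v$ and $w$ are smooth. The hypothesis then says that the distribution $(v(t)-w(s))\,\mathsf u(t-s)$ vanishes on $(0,\infty)^2$. So $v(t)=w(s)$ whenever $s,t>0$ and $t-s\in\operatorname{supp}\mathsf u$. ∎

**Lemma A.3.** *Let $N$ be a square-integrable martingale with $E\,d\langle N\rangle_t\le dt$. Let $Q$ be an interval of length $\ell$, and let $K,\partial_tK\in L^2(\mathbb R\times Q)$. Then $N_r(K(\cdot,t))$ has a version that is a càdlàg martingale in $r$ with values in $W^{1,2}(Q)$, and*

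$$E\sup_r\sup_{t\in Q}N_r(K(\cdot,t))^2\le8\big(\ell^{-1}\|K\|^2+\ell\,\|\partial_tK\|^2\big),$$

*where the norms are taken in $L^2(\mathbb R\times Q)$.*

*Proof.* Integrate the $W^{1,2}(Q)$-valued function $s\mapsto K(s,\cdot)$ against $N$. Then combine Doob's inequality with the bound $\sup_Qf^2\le2\ell^{-1}\int_Qf^2+2\ell\int_Q(f')^2$. ∎

**Lemma A.4.** *Let $X$ be a quasi-left-continuous noise, and let $U$ be an all-pass filter such that $X^U$ is a martingale. Put $m_\Delta=(Ue)^2$. Then, for $\psi\in L^1(\mathbb R)\cap H$,*

$$[X](\psi*m_\Delta)\to[X^U](\psi)\quad\text{in }L^1\text{ as }\Delta\downarrow0 .$$

*Proof.* Put $h=Ue$. By (2.3) for $X^U$, it suffices to show that $\int\psi(r)I^X(h_r,h_r)\,dr\to0$ in $L^1$.

Fix $\eta>0$. Let $N$ be the integral with respect to $X$ of the indicator of the predictable set

$$\{t:\langle X\rangle_t-\langle X\rangle_{t-\Delta}\le\eta\}.$$

Then $\langle N\rangle$ grows by at most $\eta$ on every interval of length $\Delta$. By stationarity, $E\,d\langle X-N\rangle_t=\varepsilon_\Delta\,dt$ for a constant $\varepsilon_\Delta$. Since $\langle X\rangle$ is continuous, $\varepsilon_\Delta\to0$. Replacing $X$ by $N$ changes the expression to be estimated by at most $(2\sqrt{\varepsilon_\Delta}+\varepsilon_\Delta)\|\psi\|_1$ in $L^1$.

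By (2.1) and the stochastic Fubini theorem,

$$\int\psi(r)I^N(h_r,h_r)\,dr=2\int N_{t-}(K(\cdot,t))\,dN_t,\qquad K(s,t)=\int\psi(r)h(s-r)h(t-r)\,dr .$$

We have $\|h\|=1$, $|\hat h(\omega)|\le\sqrt\Delta$ and $|\omega\hat h(\omega)|\le2/\sqrt\Delta$. Plancherel's theorem in the variable $t$ therefore gives, in $L^2(\mathbb R^2)$,

$$\|K\|^2\le\Delta\|\psi\|^2,\qquad\|\partial_tK\|^2\le4\Delta^{-1}\|\psi\|^2 .$$

Summing the bound of Lemma A.3 over a partition of $\mathbb R$ into intervals of length $\Delta$, we obtain

$$E\int N_{t-}(K(\cdot,t))^2\,d\langle N\rangle_t\le40\,\eta\,\|\psi\|^2 .$$

Let $\Delta\downarrow0$ and then $\eta\downarrow0$. ∎

## References

Barndorff-Nielsen, O. E., Benth, F. E. and Veraart, A. E. D. (2013). Modelling energy spot prices by volatility modulated Lévy-driven Volterra processes. *Bernoulli* 19, 803–845.

Barndorff-Nielsen, O. E. and Schmiegel, J. (2009). Brownian semistationary processes and volatility/intermittency. In *Advanced Financial Modelling*, de Gruyter, 1–25.

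Brockwell, P. J., Ferrazzano, V. and Klüppelberg, C. (2013). High-frequency sampling and kernel estimation for continuous-time moving average processes. *J. Time Series Anal.* 34, 385–404.

Brockwell, P. J. and Schlemm, E. (2013). Parametric estimation of the driving Lévy process of multivariate CARMA processes from discrete observations. *J. Multivariate Anal.* 115, 217–251.

Burkholder, D. L. (1973). Distribution function inequalities for martingales. *Ann. Probab.* 1, 19–42.

Chen, B., Choi, J. and Escanciano, J. C. (2017). Testing for fundamental vector moving average representations. *Quantitative Economics* 8, 149–180.

Cheng, Q. (1992). On the unique representation of non-Gaussian linear processes. *Ann. Statist.* 20, 1143–1145.

Ferrazzano, V. and Fuchs, F. (2013). Noise recovery for Lévy-driven CARMA processes and high-frequency behaviour of approximating Riemann sums. *Electron. J. Stat.* 7, 533–561. arXiv:1210.1389.

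Findley, D. F. (1986). The uniqueness of moving average representations with independent and identically distributed random variables for non-Gaussian stationary time series. *Biometrika* 73, 520–521.

Gouriéroux, C. and Zakoïan, J.-M. (2017). Local explosion modelling by non-causal process. *J. R. Stat. Soc. B* 79, 737–756.

Hörmander, L. (1990). *The Analysis of Linear Partial Differential Operators I*, 2nd ed. Springer.

Klüppelberg, C., Lindner, A. and Maller, R. (2004). A continuous-time GARCH process driven by a Lévy process: stationarity and second-order behaviour. *J. Appl. Probab.* 41, 601–622.

Lax, P. D. (1959). Translation invariant spaces. *Acta Math.* 101, 163–178.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35, 454–466.

Lii, K. S. and Rosenblatt, M. (1982). Deconvolution and estimation of transfer function phase and coefficients for non-Gaussian linear processes. *Ann. Statist.* 10, 1195–1208.

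Rigobon, R. (2003). Identification through heteroskedasticity. *Rev. Econ. Stat.* 85, 777–792.

Rosenblatt, M. (2000). *Gaussian and Non-Gaussian Linear Time Series and Random Fields*. Springer.

Sauri, O. (2015). Invertibility of infinitely divisible continuous-time moving average processes. arXiv:1505.00196.

Velasco, C. (2020). Identification and estimation of structural VARMA models using higher order dynamics. arXiv:2009.04428.

Velasco, C. (2022). Estimation of time series models using residuals dependence measures. *Ann. Statist.* 50, 3039–3063.
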